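\documentclass[a4paper]{jpconf}

\usepackage{amsmath}

\begin{document}

\title{Sparticle masses from sum rules in hadronic decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive exact sum rules that fix all three sparticle masses in a single
hadronic squark decay chain. They hold for any production mechanism and any
cuts on the measured momenta, and they need no kinematic edge. The results
are analytic and at parton level.
\end{abstract}

\section{Introduction}
If supersymmetric particles are found at a hadron collider, their masses may
have to be inferred from events in which the lightest of them escapes. A
short and generic example is the chain
\begin{equation}
\tilde q\to q\tilde\chi,\qquad \tilde\chi\to B\tilde\chi_1^0,\qquad B=W,Z,h,
\label{eq:chain}
\end{equation}
with $\tilde\chi$ a chargino or neutralino. A boosted $B$ that decays to
quarks can be recognised from the substructure of its jet~\cite{BCF,BDRS}.
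Butterworth, Ellis and Raklev used this to expose the upper edge of the $qB$
invariant mass distribution~\cite{BER,Raklev}. That edge is one relation among
three masses. The lower edge would be a second, but the jet cuts usually
remove it.

Later work, reviewed in~\cite{review}, has supplied further relations. Methods
based on $M_{T2}$ use the missing momentum and require both decay chains of the
event to be known~\cite{Burns}. For a single two-step chain with massless
visible particles, Cheng and Gu~\cite{ChengGu} obtained all three masses from
the edge and a fit to the ratio of transverse energies. This is the work
closest to ours. Their fit is approximate, and they point out that cuts can
bias it. Agashe, Franceschini and Kim~\cite{AFK} combine the edge with two
energy peaks. The peaks must survive the cuts or be extrapolated with a fitting
function, and the peak position is no longer invariant for a massive
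$B$~\cite{AFHK}. The weight functions of Kawabata {\it et al}~\cite{Kawabata}
give sum rules that are exact for any parent velocity, but cuts spoil them and
must be corrected for by simulation.

Here we remove the dependence on production, cuts and edges at the same time,
which to our knowledge has not been done before. The joint distribution of the
two jet momenta depends on six variables, while the unknown squark spectrum
depends on three. The distribution therefore obeys differential equations, and
their coefficients contain the masses. These equations are local, so they
remain true inside any selection.

The mathematical ideas behind this are borrowed. Our first equation is a form
of John's consistency condition for integral transforms~\cite{John}, and
redundancy of this general kind is used to calibrate tomographic
scanners~\cite{CT}. We turn the equations into sample averages by integrating
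by parts, following Stein and Hyv\"arinen~\cite{Stein,Hyvarinen}, with weights
that vanish on the cuts as in~\cite{Liu}. The new elements are the equations
for the decay chain, the resulting mass formulae, and the proof that their
solution is unique.

\section{Method}

\subsection{Kinematics of the chain}
We work in the approximation in which the edge formulae are exact: narrow
widths, a massless quark, no radiation in the decays, and exactly measured
momenta. We take $m_{\tilde q}>m_{\tilde\chi}>m_B+m_{\tilde\chi_1^0}$. Let $P$,
$q$ and $k$ be the momenta of the squark, the quark and the boson, and define
\begin{equation}
\alpha=\frac{m_{\tilde q}^2-m_{\tilde\chi}^2}{2},\quad
\beta=\frac{m_{\tilde\chi}^2+m_B^2-m_{\tilde\chi_1^0}^2}{2},\quad
s=q\cdot k,\quad \ell=k-\frac{m_B^2}{2s}\,q .
\end{equation}
The vector $\ell$ is measured and null, $q\cdot\ell=s$, and
$m_{qB}^2=m_B^2+2s$. The sparticle masses will enter through
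\begin{equation}
t=\frac{\beta+s}{\alpha}-\frac{m_B^2}{2s},\qquad
g=t-s\frac{dt}{ds}=\frac{\beta}{\alpha}-\frac{m_B^2}{s},\qquad
u=t-\frac{m_{\tilde q}^2\,s}{2\alpha^2}.
\label{eq:tgu}
\end{equation}
The mass-shell conditions $P\cdot q=\alpha$ and $(P-q)\cdot k=\beta$ become
\begin{equation}
c_1\equiv P\cdot q/\alpha-1=0,\qquad c_2\equiv P\cdot\ell/\alpha-t=0 .
\end{equation}

Since the squark is a scalar, its decay at fixed $P$ is independent of the rest
of the event. Summed over final spins, the squared decay amplitude is a function
$w(s)$ of the only free invariant. We take $w$ smooth and positive. For
$\tilde\chi_2^0\to h\tilde\chi_1^0$ and $Z\tilde\chi_1^0$ it is constant at
leading order, because CPT makes the decay of a Majorana fermion into a
Majorana fermion and a self-conjugate boson isotropic~\cite{Majorana}. For
chargino decays it depends on unknown couplings.

At fixed $q$ we have $d^3k/E_k=d^3\ell/E_\ell$, as both equal $d^2k_\perp ds/s$
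in light-cone variables. Up to a constant, the decay distribution is therefore
\begin{equation}
w(s)\,s\,G\,d\nu,\qquad G=s\,\delta(c_1)\,\delta(c_2),\qquad
d\nu=\frac{1}{s^2}\frac{d^3q}{E_q}\frac{d^3\ell}{E_\ell}.
\label{eq:density}
\end{equation}
The constraints have independent gradients in $(q,\ell)$ everywhere, including
at the edges. Thus $G$ is a well-defined measure, and it has compact support.

For given $q$ and $\ell$, the constraints and $P^2=m_{\tilde q}^2$ confine $P$
to a circle in a plane orthogonal to $q$ and $\ell$. Its centre and radius are
\begin{equation}
C=\frac{\alpha}{s}(tq+\ell),\qquad
\rho^2=\frac{2\alpha^2u}{s}
=\frac{2\alpha\beta}{s}-\frac{\alpha^2m_B^2}{s^2}-m_{\tilde\chi}^2 .
\label{eq:circle}
\end{equation}
The function $\rho^2(s)$ has a single maximum, at $g=0$. Its two simple zeros
$s_\pm$ are the edges of~\cite{BER}. They are unchanged when $\alpha$, $\beta$
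and $m_{\tilde\chi}$ are multiplied by a common factor, so even both edges
together leave one mass free.

\subsection{The consistency equations}
In terms of two-component spinors, write
$q^\mu=\lambda^\dagger\sigma^\mu\lambda$,
$\ell^\mu=\kappa^\dagger\sigma^\mu\kappa$ and
$\epsilon^\mu=\lambda^\dagger\sigma^\mu\kappa$. For any real vector $U$,
\begin{equation}
|U\cdot\epsilon|^2=(U\cdot q)(U\cdot\ell)-\tfrac12U^2s .
\label{eq:gram}
\end{equation}
We use the operators
\begin{equation}
\nabla_q=\kappa\cdot\frac{\partial}{\partial\lambda},\quad
\nabla_\ell=\bar\lambda\cdot\frac{\partial}{\partial\bar\kappa},\quad
D=\ell\cdot\frac{\partial}{\partial\ell},\quad
K=q\cdot\frac{\partial}{\partial q}-D,
\end{equation}
together with $J=\nabla_q-t\nabla_\ell$ and $J_+=\nabla_q+t\nabla_\ell$. A bar
denotes complex conjugation. The only non-zero actions of $\nabla_q$ and
$\nabla_\ell$ on $q,\ell,\epsilon,\bar\epsilon$ are
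\begin{equation}
\nabla_q\,q=\nabla_\ell\,\ell=\epsilon,\qquad
\nabla_q\,\bar\epsilon=\ell,\qquad \nabla_\ell\,\bar\epsilon=q .
\end{equation}
The operators $\nabla_q$, $\nabla_\ell$ and $K$ annihilate $s$, while $Ds=s$.
Including the spinor phases, $d\nu\propto s^{-2}d^4\lambda\,d^4\kappa$. All four
operators are divergence-free for this measure, so each changes sign under
integration by parts.

Let a subscript $1$ or $2$ on $G$ denote a derivative of the corresponding
delta function, and put $v=P\cdot\epsilon/\alpha$. We have $Kc_1=c_1+1$,
$Kc_2=-(c_2+t)$, $Dc_1=0$ and $Dc_2=c_2+g$. Using
$c\,\delta^{(j)}(c)=-j\,\delta^{(j-1)}(c)$ gives
\begin{equation}
DG=gG_2,\qquad KG=G_1-tG_2,\qquad JG=v\,KG,\qquad (K^2+K)G=H-2tG_2,
\label{eq:basic}
\end{equation}
where $H=G_{11}-2tG_{12}+t^2G_{22}$. Both $JG_2$ and $\nabla_\ell KG$ equal
$v(G_{12}-tG_{22})$, so
\begin{equation}
JG_2=\nabla_\ell KG .
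\label{eq:cross}
\end{equation}

Next, $\bar Jv=c_2-tc_1$ and $\bar JKG=\bar vH$. Equation~(\ref{eq:gram}) gives
$|v|^2=u+tc_1+c_2+c_1c_2$. The delta function identity yields
\begin{equation}
(c_2-tc_1)KG=2tG,\qquad (tc_1+c_2)H=0,\qquad c_1c_2H=-2tG,
\end{equation}
and hence
\begin{equation}
\bar JJG=(c_2-tc_1)KG+|v|^2H=uH=u\left[(K^2+K)G+2tG_2\right].
\label{eq:shell}
\end{equation}

It remains to eliminate $G_2$. Multiplying eqs.~(\ref{eq:cross}) and
(\ref{eq:shell}) by $g$ gives two second-order equations,
\begin{align}
JDG&=g\,\nabla_\ell KG,\label{eq:I}\\
g\,\bar JJG&=u\left[g(K^2+K)+2tD\right]G .\label{eq:II}
\end{align}
Applying $J$ to eq.~(\ref{eq:shell}) and using eq.~(\ref{eq:cross}) gives a
third-order equation,
\begin{equation}
J\bar JJG=u\left[JK^2+J_+K\right]G .
\label{eq:III}
\end{equation}
None of these three equations contains $P$. They therefore hold after $G$ is
averaged over an arbitrary squark spectrum. Equation~(\ref{eq:III}) contains no
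derivative in $s$, so it also holds for $G$ multiplied by any smooth function
of $s$.

\subsection{Signal isolation and sum rules}
Let $X$ denote everything measured in the event apart from $q$ and $k$.
Equation~(\ref{eq:density}) holds at fixed $P$ and $X$. At fixed $X$, every cut
on measured momenta is a cut on $q$ and $\ell$. This includes a cut on the
missing transverse momentum, which is $-(\vec q_T+\vec k_T+\vec X_T)$.

We call $\phi(q,\ell,X)$ a test function if it is real, vanishes outside the
selection, and has bounded continuous derivatives up to third order in $q$ and
$\ell$. For cuts $S_i>0$ with smooth $S_i$, one can take
\begin{equation}
\phi=\phi_0\prod_i\max(S_i,0)^4
\label{eq:test}
\end{equation}
with any smooth $\phi_0$. No condition is imposed at the edges, whose positions
need not be known.

The boson tagger needs separate treatment, since its efficiency can depend on
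the polarisation of a $W$ or $Z$. Let $\varepsilon(\Omega)$ be the calibrated
efficiency at given $q$, $k$ and $X$, where $\Omega$ is the sub-jet axis in the
boson rest frame. The distribution of $\Omega$ contains only spherical
harmonics with $L\le2$. We give each event a weight $\omega(\Omega)$ such that
\begin{equation}
\int\varepsilon\,\omega\,Y_{LM}\,d\Omega=\int Y_{LM}\,d\Omega,\qquad L\le2 .
\end{equation}
This restores unit efficiency for every polarisation. If $\varepsilon>0$ on an
open set, the matrix $\int\varepsilon\,Y_{LM}\bar Y_{L'M'}\,d\Omega$ is positive
definite, so $\omega$ exists as a combination of the same harmonics. For a
Higgs boson the inverse mean efficiency is enough. We assume $\omega$ is
bounded.

Write $\langle A\rangle$ for the expectation of $\omega A$ over selected signal
events, and $[A]=\langle A/(ws)\rangle$. By eq.~(\ref{eq:density}), $[A]$ is
proportional to $\int AG\,d\nu$ averaged over $P$ and $X$. For a constant real
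vector $U$, let $\psi=(U\cdot\bar\epsilon)\phi$. Multiply eq.~(\ref{eq:I}) by
$\psi$, insert eq.~(\ref{eq:tgu}), integrate by parts and take the real part.
There are no boundary terms, and we obtain
\begin{equation}
\alpha\,[A_1]-\beta\,[A_2]=[A_3],
\label{eq:sum1}
\end{equation}
where
\begin{equation}
A_1=D\phi_q+m_B^2\left(K+\tfrac12D\right)\frac{\phi_\ell}{s},\qquad
A_2=(K+D)\phi_\ell,\qquad A_3=D(s\phi_\ell).
\end{equation}
Here $\phi_q={\rm Re}\,\nabla_q\psi$ and $\phi_\ell={\rm Re}\,\nabla_\ell\psi$.
By eq.~(\ref{eq:gram}) they can be written without spinors:
\begin{gather}
\phi_q=(U\cdot\ell)\phi+\zeta\cdot\frac{\partial\phi}{\partial q},\qquad
\phi_\ell=(U\cdot q)\phi+\zeta\cdot\frac{\partial\phi}{\partial\ell},\\
\zeta=\tfrac12\left\{(U\cdot q)\ell+(U\cdot\ell)q-sU\right\}.\nonumber
\end{gather}
The observables $A_i$ contain no sparticle mass. In the same way,
eq.~(\ref{eq:II}) multiplied by $\phi$ gives
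\begin{equation}
m_{\tilde q}^2\,\big[{\cal H}(s\phi)\big]
=2\alpha^2\,\big[{\cal H}(t\phi)-g\,{\rm Re}\,J\bar J\phi\big],\qquad
{\cal H}\phi\equiv g(K^2-K)\phi-2D(t\phi),
\label{eq:sum2}
\end{equation}
in which the brackets involve only $\alpha$ and $\beta$. Finally,
eq.~(\ref{eq:III}) multiplied by $ws\psi$ gives
\begin{equation}
{\rm Re}\,\big\langle J\bar JJ\psi-u\,(K^2J-KJ_+)\psi\big\rangle=0,
\label{eq:sum3}
\end{equation}
which requires no knowledge of $w$. Conversely, if one of these sum rules holds
for all $U$ and all $\phi$ supported in an open set, the corresponding
differential equation holds there. Taking real parts loses nothing, because
${\rm Re}\,\epsilon$ and ${\rm Im}\,\epsilon$ are independent vectors.

The freedom to cut can also remove wrong jet pairings. Suppose the quark always
yields a candidate jet, and let $s_0$ be any upper bound on $s_+$. Require
$j\cdot k>s_0$ for every candidate $j$ other than the one paired with the
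boson. A wrong pairing always fails this cut, and the sum rules are unaffected.

\subsection{Uniqueness of the solution}
Choose a window inside the selection, consisting of an open set of
$(q,\ell)$ and a set of values of $X$. Let $f(P)\,d^3P/P^0$ be the squark
spectrum for events with $X$ in this set. From now on $G$ is averaged over this
spectrum. By eq.~(\ref{eq:circle}) it is, up to a constant, the mean of $f$
over the circle. We assume one of the following.
\begin{itemize}
\item[(a)] The window contains an edge configuration. Near its centre $C$, the
spectrum $f$ is smooth and does not coincide on any open set with a polynomial
in $P$ of degree at most two.
\item[(b)] The spectrum $f$ is real-analytic, and is not such a polynomial, on
a region $P^0<E_0$ that contains the circle of some configuration in the
window. The window may be arbitrarily small and need not meet an edge.
\end{itemize}
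Some condition is necessary: for constant $f$, the function $G$ is constant
between the edges and reveals nothing else.

{\it Under (a) or (b), the true masses are the only ones that satisfy
eq.~(\ref{eq:sum3}) for all test functions in the window. Moreover, there are
two choices of $(U,\phi)$ for which eq.~(\ref{eq:sum1}) is an invertible system
for $\alpha$ and $\beta$, and a $\phi$ for which $[{\cal H}(s\phi)]\ne0$.}

We prove this in four steps. Extend $f$ off the mass shell as a homogeneous
function of degree one. Let $f_j$ be its tensor of $j$th derivatives, so that
$f_2(P,\cdot)=0$. Let $T_j$ be the traceless part of $f_j$ restricted to the
tangent space of the shell.

{\it Step 1: $T_2$ and $T_3$ are both non-zero on a dense open set.} Identify
$P$ with the matrix ${\sf P}=P_\mu\sigma^\mu$. For a traceless matrix $N$,
define the complex vector field $\hat N$ by $\hat N{\sf P}={\sf P}N$. These
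fields form the algebra $sl_2$ and span the complexified tangent space. If
$N^2=0$, then $z=\hat NP$ is null and $\hat Nz=0$, so
$\hat N^jf=T_j(z,\dots,z)$.

Suppose $T_2$ or $T_3$ vanishes on a connected open set. Then $\hat N^3f=0$
there for all nilpotent $N$. Conjugation preserves nilpotency, so the functions
with this property form an $sl_2$-module. The algebra has a basis of nilpotent
matrices $N_1,N_2,N_3$. By the Poincar\'e--Birkhoff--Witt theorem, the submodule
generated by $f$ is spanned by $\hat N_1^a\hat N_2^b\hat N_3^cf$ with
$a,b,c\le2$. It is thus a finite-dimensional representation $\pi$, and
$\hat N^3=0$ restricts its spins to at most one.

A row vector $F$ of basis functions obeys $\hat NF=F\pi(N)$ for all traceless
$N$. The solution is fixed by its value at one point, and is
$F(P)=F(P_0)\,\pi({\sf P}_0^{-1}{\sf P})$. This is a polynomial of degree at
most two, which contradicts the assumption.

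{\it Step 2: reduction to an edge.} Suppose $G$ satisfies in the window a
linear differential equation with coefficients analytic for $s>0$. In case (b),
$G$ is analytic wherever $\rho>0$ and the circle lies in $P^0<E_0$. Rescale $q$
and $\ell$, keeping the direction of $C$ fixed, so that $\rho$ decreases to zero.
The largest energy on the circle decreases, so the equation continues
analytically up to an edge.

In both cases the equation therefore holds next to an open set of edge
configurations. The circle mean of a smooth function is smooth in $\rho^2$ down
to $\rho=0$~\cite{Whitney}, so it also holds at the edge $s=s_e$ as a one-sided
limit. By step 1 we may choose $C$ with $T_2\ne0$ and $T_3\ne0$.

At the edge $G=f(C)$, $u=0$, $t>0$ and $g\ne0$. Define
\begin{equation}
n=\frac{\alpha}{s}(tq-\ell),\qquad e=\frac{\alpha\sqrt t}{s}\,\epsilon .
\end{equation}
In the rest frame of $C$, the vectors $n$, $2\,{\rm Re}\,e$ and
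$2\,{\rm Im}\,e$ are orthogonal and have length $m_{\tilde q}$. Tracelessness
then gives $T_3(e,n,n)=-4T_3(e,e,\bar e)$ and $T_2(n,n)=-4T_2(e,\bar e)$.

At fixed $C$, this frame ranges over an open set of rotations. As functions of
the rotation, $T_3(e,e,\bar e)$, $T_2(e,n)$ and a term linear in $e$ are
combinations of Wigner functions of rank $3$, $2$ and $1$. The first two are
not identically zero, and terms of different rank cannot cancel on an open set.

{\it Step 3: the masses are unique.} Let trial masses, marked by primes,
satisfy eq.~(\ref{eq:sum3}). Then $G$ obeys eq.~(\ref{eq:III}) with $t'$ and
$u'$. At the edge put $\tau=t'/t$, $\tau_\pm=1\pm\tau$ and $\xi=u'/t$.
Equation~(\ref{eq:tgu}) implies $\xi<\tau$. For ${\cal J}=J'/\sqrt t$ we have
\begin{equation}
{\cal J}C=\tau_-e,\qquad {\cal J}n=\tau_+e,\qquad {\cal J}e=0,\qquad
{\cal J}\bar e=\tfrac12(\tau_-C-\tau_+n).
\end{equation}
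The same relations hold for ${\cal J}_+=J'_+/\sqrt t$ with
$\tau_+\leftrightarrow\tau_-$. Also $KC=n$ and $Kn=C$. The chain rule gives
\begin{align}
\bar{\cal J}{\cal J}G&=\tau_-^2f_2(e,\bar e)
 +\tfrac12\tau_-f_1(\tau_-C-\tau_+n),\nonumber\\
{\cal J}\bar{\cal J}{\cal J}G&=\tau_-^3f_3(e,e,\bar e)
 -\tau_-^2\tau_+f_2(e,n)-2\tau\tau_-f_1(e),\\
({\cal J}K^2+{\cal J}_+K)G&=\tau_-f_3(e,n,n)+3\tau_+f_2(e,n)+2\tau_-f_1(e).
\nonumber
\end{align}
The trial equation, divided by $t^{3/2}$, thus reads
\begin{equation}
\tau_-(\tau_-^2+4\xi)\,T_3(e,e,\bar e)-\tau_+(\tau_-^2+3\xi)\,T_2(e,n)
+\mbox{rank 1}=0 .
\label{eq:edge}
\end{equation}
Both displayed coefficients must vanish. If $\tau_-\ne0$, then
$\xi=-\tau_-^2/4$ and $\tau_+=0$. This gives $\xi=\tau=-1$, contradicting
$\xi<\tau$. Hence $\tau=1$ and $\xi=0$, so $t'=t$ and $u'=u$ at $s_e$.

By eq.~(\ref{eq:tgu}) it follows that
$m'_{\tilde q}/\alpha'=m_{\tilde q}/\alpha$, and that for all $s$
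\begin{equation}
t'-t=u'-u=d\,(s-s_e),\qquad d=1/\alpha'-1/\alpha .
\end{equation}
Subtract the true equation from the trial one, divide by $s-s_e$, and let
$s\to s_e$. The result is $d/t$ times the derivative
$\partial_\tau+\partial_\xi$ of the left side of eq.~(\ref{eq:edge}) at
$\tau=1$, $\xi=0$. Its rank-2 part is $-6(d/t)\,T_2(e,n)$, so $d=0$. Therefore
$\alpha'=\alpha$, $\beta'=\beta$ and $m'_{\tilde q}=m_{\tilde q}$.

{\it Step 4: the linear equations are non-degenerate.} Near the edge,
$G=f(C)+\rho^2f_2(e,\bar e)/m_{\tilde q}^2+O(\rho^4)$. At the edge,
$DC=-g(C+n)/2t$ and $D\rho^2=-g\,m_{\tilde q}^2/t$, so
\begin{equation}
DG=-\frac{g}{2t}\left\{f_1(C+n)+2f_2(e,\bar e)\right\}.
\label{eq:DG}
\end{equation}
If no two sum rules~(\ref{eq:sum1}) formed an invertible system, a whole line
of values $(\alpha',\beta')$ through the true point would satisfy
eq.~(\ref{eq:I}) in the window. Subtracting the true equation gives
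\begin{equation}
(t-t')\,\nabla_\ell DG=(g'-g)\,\nabla_\ell KG .
\end{equation}
At the edge, $\sqrt t\,\nabla_\ell DG$ has the non-zero rank-3 part
$-(g/t)T_3(e,e,\bar e)$. The function
$\sqrt t\,\nabla_\ell KG=T_2(e,n)-f_1(e)$ is non-zero and has no rank-3 part.
So $t'=t$ and $g'=g$ at $s_e$. This forces $\alpha'=\alpha$ and $\beta'=\beta$,
a contradiction.

Finally, $[{\cal H}(s\phi)]$ is proportional to the integral of $s\phi$ against
$\{g(K^2+K)+2tD\}G$. By eq.~(\ref{eq:DG}), at the edge this function equals
\begin{equation}
g\left\{f_2(n,n)-2f_2(e,\bar e)\right\}=\tfrac32\,g\,T_2(n,n),
\end{equation}
which is not identically zero. By step 2 the function cannot vanish throughout
the window. This completes the proof.

\section{Results and conclusions}
When $w$ is known, as for the Higgs chain studied in~\cite{Raklev}, the three
masses follow in closed form. Evaluate the $A_i$ for two choices of
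$(U,\phi)$, labelled $a$ and $b$. Equation~(\ref{eq:sum1}) gives
\begin{equation}
\alpha=\frac{[A_3^a][A_2^b]-[A_3^b][A_2^a]}{[A_1^a][A_2^b]-[A_1^b][A_2^a]},
\qquad
\beta=\frac{[A_3^a][A_1^b]-[A_3^b][A_1^a]}{[A_1^a][A_2^b]-[A_1^b][A_2^a]},
\end{equation}
and eq.~(\ref{eq:sum2}) then gives
\begin{equation}
m_{\tilde q}^2=2\alpha^2\,
\frac{[{\cal H}(t\phi)-g\,{\rm Re}\,J\bar J\phi]}{[{\cal H}(s\phi)]},\qquad
m_{\tilde\chi}^2=m_{\tilde q}^2-2\alpha,\qquad
m_{\tilde\chi_1^0}^2=m_{\tilde\chi}^2+m_B^2-2\beta .
\end{equation}
These relations are exact for any squark spectrum, any content of the rest of
the event, and any cuts on the measured momenta. Under (a) or (b) the test
functions can be chosen so that the denominators are non-zero, and this can be
checked in the data.

Replacing the brackets by sample means makes the squared masses smooth
functions of finitely many averages of bounded variables. By the central limit
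theorem they converge to the true values, with asymptotically Gaussian errors of
order ${\cal N}^{-1/2}$ for ${\cal N}$ events. When $w$ is unknown, as for the
$W$ chain, eq.~(\ref{eq:sum3}) still determines all three masses. It is
polynomial in $1/\alpha$, $\beta$ and $m_{\tilde q}^2$, so by Hilbert's basis
theorem finitely many test functions suffice.

As an example, take no cuts, $U=(1,0,0,0)$ and $\phi=\phi(s)$. Then
$(A_1,A_2,A_3)=(E_B,E_q,sE_q)\,d(s\phi)/ds$, and eq.~(\ref{eq:sum1}) becomes a
relation between the mean laboratory energies at fixed $s$,
\begin{equation}
\frac{\langle E_B\rangle_s}{\langle E_q\rangle_s}
=\frac{m_{\tilde\chi}^2-m_{\tilde\chi_1^0}^2+m_{qB}^2}
{m_{\tilde q}^2-m_{\tilde\chi}^2}.
\label{eq:example}
\end{equation}
This can be checked directly, since isotropy makes the means of $k$ and $q$
proportional to $P$, in the ratio $P\cdot k/P\cdot q$. For $m_B=0$ the right side
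is the curve fitted in~\cite{ChengGu}. Cuts invalidate eq.~(\ref{eq:example}),
and the derivatives of $\phi$ in the $A_i$ supply the exact correction. For the
selection of~\cite{Raklev}, eq.~(\ref{eq:test}) would contain
\begin{gather}
S_1=q_T^2-(200~{\rm GeV})^2,\qquad S_2=k_T^2-(200~{\rm GeV})^2,\nonumber\\
S_3=|\vec q_T+\vec k_T+\vec X_T|^2-(300~{\rm GeV})^2,
\end{gather}
along with the rapidity and jet separation cuts. The third jet is a condition on
$X$, and the jet mass and sub-jet scale cuts enter through $\varepsilon$.

We have run no simulation, and we do not claim smaller errors than other
methods at a given luminosity. Derivatives of $\phi$ increase the variance,
especially in a narrow window. Radiation, finite widths, jet resolution and
mass splittings between squarks lie outside the derivation. Backgrounds enter
the brackets linearly and must be subtracted, for instance with the jet mass
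sidebands of~\cite{BER}.

Within this approximation, the two jets that gave one mass relation
in~\cite{BER,Raklev} determine all three sparticle masses. The determination
needs no production model and no knowledge of the other decay chain, it is not
biased by the cuts, and for an analytic spectrum it is possible even when
neither edge is observed.

\end{document}
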